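\documentclass[11pt,reqno]{amsart}
\usepackage{enumitem}
\setlist[itemize]{leftmargin=2.5em}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=0.9in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\vep}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\begin{document}
\title{A short proof of Nguyen's extension of R\"odl's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vep\in(0,1)$ and let $H$ be a graph on $h\ge1$ vertices. Call a set $X$ of vertices of a graph $G$ \emph{$\vep$-restricted} if $G[X]$ or its complement has maximum degree at most $\vep\abs X$. Extending theorems of R\"odl, of Nikiforov, and of Chudnovsky, Scott, Seymour, and Spirkl, Nguyen found $\kappa,N>0$ such that whenever $G$ has at most $\kappa d^h$ induced copies of $H$, all but at most $d$ of its vertices can be split into at most $N$ sets that are $\vep$-restricted.

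We give a short proof of this theorem which assumes none of the earlier results and quotes only Hoeffding's inequality. It also lowers the bounds on $\kappa^{-1}$ and $N$ from tower type to $2^{c\vep^{-h}}$, where $c$ depends only on $h$.
\end{abstract}
\maketitle

\section{Introduction}
All graphs are finite, with no loops or parallel edges. We write $\abs G$ for the number of vertices of a graph $G$, $\overline G$ for its complement, and $G[X]$ for the subgraph induced on $X\subseteq V(G)$. An isomorphism from a nonnull graph $H$ onto an induced subgraph of $G$ is called a \emph{copy} of $H$, and $\ind_H(G)$ counts these copies. For $\vep>0$, a set $X\subseteq V(G)$ is \emph{$\vep$-restricted} if the maximum degree of $G[X]$ or of $\overline G[X]$ is at most $\vep\abs X$. Our starting point is a classical result of R\"odl.

\begin{theorem}[\cite{rodl}]\label{thm:rodl}
Given $H$ and $\vep>0$, there is $\delta>0$ such that each graph $G$ with $\ind_H(G)=0$ has an $\vep$-restricted set of at least $\delta\abs G$ vertices.
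\end{theorem}

Nikiforov~\cite{nikiforov} showed that it is enough to assume $\ind_H(G)\le\kappa\abs G^{\abs H}$ for a suitable $\kappa=\kappa(H,\vep)>0$, and Fox and Sudakov~\cite{foxsudakov} proved this with $\delta^{-1}$ and $\kappa^{-1}$ quasi-polynomial in $\vep^{-1}$. In another direction, Chudnovsky, Scott, Seymour, and Spirkl replaced the single restricted set by a partition. Say that $G$ is \emph{$(N,\vep)$-restricted} if $V(G)$ is the disjoint union of at most $N$ sets, each $\vep$-restricted.

\begin{theorem}[\cite{csss}]\label{thm:csss}
Given $H$ and $\vep>0$, there is $N>0$ such that each graph $G$ with $\ind_H(G)=0$ is $(N,\vep)$-restricted.
\end{theorem}

Nguyen~\cite{nguyen} observed that Theorem~\ref{thm:csss} fails under Nikiforov's weaker hypothesis, and determined, up to a constant factor, how many vertices must be deleted to repair it. His theorem contains all three qualitative statements above, and the purpose of this paper is to give it a short proof.

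\begin{theorem}[\cite{nguyen}]\label{thm:main}
Given $H$ and $\vep>0$, there are $\kappa,N>0$ for which the following holds. If $d\ge0$ and $G$ is a graph with $\ind_H(G)\le\kappa d^{\abs H}$, then some $(N,\vep)$-restricted graph can be obtained from $G$ by deleting at most $d$ vertices.
\end{theorem}

Three comments are in order. First, the proof in~\cite{nguyen}, which extends that in~\cite{csss}, maintains a partition of $V(G)$ with four kinds of parts, whose auxiliary sets must stay disjoint, restricted, and pairwise ``full'' or ``empty'' while parameters deteriorate. It calls on Nikiforov's theorem at each stage, and also needs a counting lemma, a theorem of Peng, R\"odl, and Ruci\'nski~\cite{prr}, and a theorem of~\cite{csss} on path-partitions. In our key lemma the auxiliary sets may overlap and need not be restricted, and a single count of partial copies of $H$ replaces the conditions on pairs. Disjointness is arranged only once, by a greedy choice. Nikiforov's theorem comes out as a by-product.

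Second, several ideas are borrowed. From~\cite{csss} we take the plan of growing $H$ one vertex at a time while setting aside the vertices with the wrong adjacencies, and the way a long sequence of sparse or dense pairs is turned into a restricted set by pigeonholing and sampling. Bounding the number of remaining vertices by counting copies of $H$ is the idea of~\cite{nguyen}. The chains of Section~\ref{sec:absorb} are relatives of the path-partitions of~\cite{csss}, and are approximate versions of the ``ribbons'' which Fox, Nguyen, Scott, and Seymour~\cite{fnss} attach to the parts of a partition of a cograph. Lemma~\ref{lem:box} is a variant of Fox's hypergraph version~\cite{fox} of a result of Koml\'os, and its proof uses the familiar device of maximizing density times a power of size (see~\cite{ks}). Reserving sets in advance to take up leftover vertices is the absorbing method (see~\cite{rrs}).

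Third, our proof gives $\kappa^{-1},N\le2^{c\vep^{-\abs H}}$ for all $\vep\in(0,1)$, with $c$ depending only on $\abs H$; the bounds in~\cite{nguyen} are towers whose height depends on $\abs H$. We do not reach the quasi-polynomial bounds asked for in~\cite{nguyen}. For Theorem~\ref{thm:csss}, polynomial bounds are known when $H$ is the four-vertex path~\cite{fnss} and, by work of Gir\~ao and Insley~\cite{gi}, when $H$ is complete.

Theorem~\ref{thm:main} is trivial if $\abs H=1$ (take $\kappa=1$ and delete every vertex) or if $\vep\ge1$. So from now on $\vep\in(0,1)$, and $H$ is a fixed graph with vertices $v_1,\ldots,v_h$, where $h\ge2$. We abbreviate $\ind_H$ to $\ind$ and $\{1,\ldots,t\}$ to $[t]$, and allow partitions to have empty parts.

\section{Key lemma}\label{sec:key}
Let $A,B\subseteq V(G)$, \emph{not necessarily disjoint}, and let $\theta>0$. We call $B$ \emph{$\theta$-sparse} to $A$ in $G$ if each vertex of $B$ has at most $\theta\abs A$ neighbors in $A$, and \emph{$\theta$-tight} to $A$ if it is $\theta$-sparse to $A$ in $G$ or in $\overline G$. The hypothesis on copies of $H$ enters the proof only through the next statement.

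\begin{lemma}\label{lem:key}
Let $\theta\in(0,1)$, $\alpha:=\theta^{h-1}/h$, and $\delta:=\alpha^{h^2/\alpha}$. For every graph $G$, there is a partition of $V(G)$ into a set $S$ and at most $h^2$ other parts such that
\begin{itemize}
\item $\abs S\le\delta^{-1}\ind(G)^{1/h}$; and
\item each other part $B$ is $\theta$-tight to some $A\subseteq V(G)$ with $\abs A\ge\delta\abs B$.
\end{itemize}
\end{lemma}

For $t\in[h]$, a \emph{$t$-box} is a product $Q=D_1\times\cdots\times D_t$ of nonempty subsets of $V(G)$, called its \emph{sides}. Let $c(Q)$ be the number of $(x_1,\ldots,x_t)\in Q$ for which the map $v_i\mapsto x_i$ is a copy of $H[\{v_1,\ldots,v_t\}]$ in $G$. We first show that a box with many such tuples contains a large box in which they are well spread.

\begin{lemma}\label{lem:box}
Let $\alpha\in(0,1)$ and $t\in[h-1]$, and let $Q$ be a $t$-box with $c(Q)\ge\alpha^h\abs Q$. Then there is a $t$-box $P\subseteq Q$ such that
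\begin{itemize}
\item $\abs P\ge\alpha^{h/\alpha}\abs Q$ and $c(P)/\abs P\ge c(Q)/\abs Q$; and
\item $c(P')\ge\alpha\, c(P)$ for every $t$-box $P'\subseteq P$ with $\abs{P'}\ge h\alpha\abs P$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a $t$-box $P\subseteq Q$ maximizing $c(P)/\abs P^{1-\alpha}$. Comparing $P$ with $Q$ gives
\[1\ge\frac{c(P)}{\abs P}\ge\frac{c(Q)}{\abs Q}\left(\frac{\abs Q}{\abs P}\right)^{\alpha},\]
which implies the first bullet. Now let $P'$ be as in the second. Sorting the tuples of $P\setminus P'$ by the first coordinate that lies outside the corresponding side of $P'$, we partition $P\setminus P'$ into at most $t$ boxes $P_i$. The ratios $y_i:=\abs{P_i}/\abs P$ sum to at most $1-h\alpha$. By the choice of $P$ and the weighted AM--GM inequality,
\[c(P_i)\le y_i^{1-\alpha}c(P)\le(y_i+\alpha)\,c(P).\]
Summing over $i$ yields $c(P)-c(P')\le(1-h\alpha+t\alpha)\,c(P)\le(1-\alpha)\,c(P)$, as required.
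\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\gamma:=\alpha^{h/\alpha}$, so that $\delta=\gamma^h$ and $\gamma\le\alpha$. We construct sets $V(G)=X_1\supseteq X_2\supseteq\cdots$, stopping at $X_t$ as soon as $t=h$ or $X_t=\emptyset$. With each nonempty $X_t$ we construct a $t$-box $Q_t$ such that
\begin{equation}\label{eq:box}
c(Q_t)\ge\alpha^{t-1}\abs{Q_t},\quad\text{and every side of $Q_t$ has size at least $\gamma^{t-1}\abs{X_t}$.}
\end{equation}
For $t=1$ take $Q_1:=X_1$.

Suppose that $t<h$ and $X_t\ne\emptyset$, and let $P=A_1\times\cdots\times A_t\subseteq Q_t$ be given by Lemma~\ref{lem:box}. As $\abs P\ge\gamma\abs{Q_t}$, each $A_i$ contains at least a $\gamma$-fraction of the corresponding side of $Q_t$; hence $\abs{A_i}\ge\gamma^t\abs{X_t}$. For $x\in X_t$ and $i\in[t]$, let $A_i(x)$ be the set of neighbors of $x$ in $A_i$, taken in $G$ if $v_iv_{t+1}\in E(H)$ and in $\overline G$ otherwise. In both cases $x\notin A_i(x)$. Define
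\[B_{t,i}:=\{x\in X_t:\abs{A_i(x)}\le\theta\abs{A_i}\},\qquad X_{t+1}:=X_t\setminus(B_{t,1}\cup\cdots\cup B_{t,t}).\]
Then $B_{t,i}$ is $\theta$-tight to $A_i$, and $\abs{A_i}\ge\delta\abs{B_{t,i}}$.

If $X_{t+1}\ne\emptyset$, let $Q_{t+1}:=P\times X_{t+1}$; its sides are large enough for~\eqref{eq:box}. For $x\in X_{t+1}$, the box $P_x:=A_1(x)\times\cdots\times A_t(x)$ has size at least $\theta^t\abs P\ge h\alpha\abs P$. Appending $x$ to a tuple counted by $c(P_x)$ gives a tuple counted by $c(Q_{t+1})$, and so
\[c(Q_{t+1})\ge\sum_{x\in X_{t+1}}c(P_x)\ge\alpha\,c(P)\abs{X_{t+1}}\ge\alpha^t\abs P\abs{X_{t+1}}=\alpha^t\abs{Q_{t+1}}.\]
Thus \eqref{eq:box} holds for $t+1$.

Let $S$ be the last of the sets $X_t$. If $S\ne\emptyset$, then $S=X_h$, and \eqref{eq:box} gives
\[\ind(G)\ge c(Q_h)\ge\alpha^{h-1}(\gamma^{h-1}\abs S)^h\ge(\delta\abs S)^h.\]
The sets $B_{t,i}$ number at most $h^2$ and have union $V(G)\setminus S$. Replacing them by disjoint subsets with the same union gives the desired partition.
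\end{proof}

\section{Chains and absorbers}\label{sec:absorb}
For the rest of the paper, let $k:=\ceil{17/\vep}$ and $\theta:=1/k$, let $\delta$ be as in Lemma~\ref{lem:key}, and put
\[M:=h^{4k},\qquad \eta:=\frac{\delta}{8kM},\qquad w(G):=1+\ind(G)^{1/h}.\]
Note that $\eta\le\theta^2$, that $M\le M/\delta\le\eta^{-1}$, and that $w(G[X])\le w(G)$ for all $X\subseteq V(G)$.

A \emph{chain} for $B\subseteq V(G)$ in $G$ is a sequence $A_1,\ldots,A_k$ of subsets of $V(G)$, each of size at least $\delta\abs B$, such that $B\cup A_{i+1}\cup\cdots\cup A_k$ is $\theta$-sparse to $A_i$ in $G$ for every $i\in[k]$. Again, no disjointness is required. Chains are found by iterating the key lemma.

\begin{lemma}\label{lem:chain}
For every graph $G$, there is a partition of $V(G)$ into a set $S$ with $\abs S\le\eta^{-1}\ind(G)^{1/h}$ and at most $M$ other parts, each of which has a chain in $G$ or in $\overline G$.
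\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:key} to $G$, then to $G[B]$ for each resulting part $B$ other than the exceptional set, and so on, for $2k$ rounds in all. This leaves at most $M$ parts. The lemma is applied at most $\sum_{i=0}^{2k-1}h^{2i}\le M$ times, so the union $S$ of the exceptional sets has size at most $M\delta^{-1}\ind(G)^{1/h}\le\eta^{-1}\ind(G)^{1/h}$.

Each final part $B$ ends a sequence $V(G)=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_{2k}=B$ in which $Y_i$ is $\theta$-tight to some $A_i\subseteq Y_{i-1}$ with $\abs{A_i}\ge\delta\abs{Y_i}\ge\delta\abs B$. Here $Y_i$ includes $B\cup A_{i+1}\cup\cdots\cup A_{2k}$. In one of $G,\overline G$, there are $k$ indices $i$ for which $Y_i$ is $\theta$-sparse to $A_i$, and the corresponding sets $A_i$ form a chain for $B$ in that graph.
\end{proof}

Taking equally many vertices from each term of a chain will give a sparse set to which any small subset of $B$ can be added. To choose them we use Hoeffding's inequality for sampling without replacement.

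\begin{lemma}[{\cite[Theorem~1 and Section~6]{hoeffding}}]\label{lem:hoeffding}
Let $W$ be a subset of a finite set $A$, let $1\le s\le\abs A$, and let $C$ be a uniformly random $s$-element subset of $A$. For $\lambda>0$, the probability that $\abs{C\cap W}\ge(\abs W/\abs A+\lambda)s$ is at most $e^{-2\lambda^2s}$.
\end{lemma}

An \emph{absorber} for $B\subseteq V(G)$ is a set $R\subseteq V(G)$ with $\abs R\ge\eta\abs B$ such that $R\cup L$ is $\vep$-restricted for every $L\subseteq B$ with $\abs L\le\eta\abs B$. In particular, $R$ itself is $\vep$-restricted.

\begin{lemma}\label{lem:absorb}
For every graph $G$, there is a partition $S,B_1,\ldots,B_m$ of $V(G)$ with $m\le\eta^{-1}$ and $\abs S\le\eta^{-5}w(G)$, such that $B_1,\ldots,B_m$ have pairwise disjoint absorbers $R_1,\ldots,R_m$.
\end{lemma}
\begin{proof}
Take the partition from Lemma~\ref{lem:chain}, and merge all parts of size less than $\eta^{-4}$ into $S$. Then $\abs S\le\eta^{-5}w(G)$. List the other parts as $B_1,\ldots,B_m$ in nondecreasing order of size, where $m\le M$, and put $s_j:=\ceil{2\eta\abs{B_j}}\le4\eta\abs{B_j}$. In step $j=1,\ldots,m$ we shall mark $ks_j$ previously unmarked vertices and find $R_j$ among them. Because $s_1\le\cdots\le s_m$, the number of vertices marked by the end of step $j$ is at most
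\begin{equation}\label{eq:marked}
kMs_j\le\tfrac12\delta\abs{B_j}.
\end{equation}

Consider step $j$, and write $B:=B_j$ and $s:=s_j$. Let $A_1,\ldots,A_k$ be a chain for $B$ in $G$; the argument for a chain in $\overline G$ is identical. For $i=k,k-1,\ldots,1$ in turn, we choose and mark a set $C_i$ of $s$ unmarked vertices of $A_i$ such that
\[Y:=B\cup C_{i+1}\cup\cdots\cup C_k\quad\text{is $3\theta$-sparse to $C_i$.}\]
To see that this is possible, let $A$ be the set of currently unmarked vertices of $A_i$. By~\eqref{eq:marked}, we have $\abs A\ge\frac12\abs{A_i}\ge s$ and $\abs Y\le2\abs B$. Since $Y$ is $\theta$-sparse to $A_i$, it is $2\theta$-sparse to $A$. By Lemma~\ref{lem:hoeffding}, a random $s$-element subset of $A$ fails to be a valid choice of $C_i$ with probability at most
\[\abs Ye^{-2\theta^2s}\le2\abs Be^{-4\eta^2\abs B}<\frac{2\abs B}{8\eta^4\abs B^2}<1,\]
where we used $\theta^2\ge\eta$, the bound $e^z>z^2/2$ for $z>0$, and $\abs B\ge\eta^{-4}$.

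Let $C:=C_1\cup\cdots\cup C_k$, so $\abs C=ks$. Between any two of the sets $C_i$ there are at most $3\theta s^2$ edges, so the degrees in $G[C]$ sum to at most $ks^2+3\theta k^2s^2=4\theta\abs C^2$. Hence the set $R_j$ of vertices of degree at most $8\theta\abs C$ in $G[C]$ satisfies
\[\abs{R_j}\ge\tfrac12\abs C\ge k\eta\abs B.\]
As $B$ is $3\theta$-sparse to $C$, each vertex of $B\cup R_j$ has at most $8\theta\abs C\le16\theta\abs{R_j}$ neighbors in $R_j$. If $L\subseteq B$ and $\abs L\le\eta\abs B$, then $\abs L\le\theta\abs{R_j}$, and so $G[R_j\cup L]$ has maximum degree at most $17\theta\abs{R_j}\le\vep\abs{R_j\cup L}$. Therefore $R_j$ is an absorber for $B$.
\end{proof}

\section{Finishing the proof}
It remains to cut each $B_j$ down to a size that its absorber can accept. The tool for this is the following form of Nikiforov's theorem, which is immediate from what we have done.

\begin{corollary}\label{cor:niki}
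Let $G$ be a graph, and let $X\subseteq V(G)$ with $\abs X\ge2\eta^{-5}w(G)$. Then $X$ has an $\vep$-restricted subset of size at least $\frac12\eta^2\abs X$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:absorb} to $G[X]$. Since $\abs S\le\frac12\abs X$, some $B_j$ has size at least $\frac12\eta\abs X$, and $R_j$ is the required subset.
\end{proof}

We can now prove Theorem~\ref{thm:main}, with explicit constants.

\begin{theorem}\label{thm:explicit}
Let $\kappa:=\eta^{7h}$ and $N:=2\eta^{-7}$. If $d\ge0$ and $G$ is a graph with $\ind(G)\le\kappa d^h$, then some $(N,\vep)$-restricted graph can be obtained from $G$ by deleting at most $d$ vertices.
\end{theorem}
\begin{proof}
Let $S,B_1,\ldots,B_m$ and $R_1,\ldots,R_m$ be given by Lemma~\ref{lem:absorb}, and let $R:=R_1\cup\cdots\cup R_m$. For each $j\in[m]$, start from $B_j\setminus R$ and repeatedly remove the $\vep$-restricted subset supplied by Corollary~\ref{cor:niki}, until the remaining set $L_j$ satisfies
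\[\abs{L_j}\le\eta\abs{B_j}\qquad\text{or}\qquad\abs{L_j}<2\eta^{-5}w(G).\]
Each removal takes at least a $\frac12\eta^2$-fraction of what is left, so there are at most $2\eta^{-2}\ln(\eta^{-1})+1\le2\eta^{-3}-1$ removals. If $\abs{L_j}\le\eta\abs{B_j}$, add $L_j$ to $R_j$, which stays $\vep$-restricted.

Let $Z$ be the union of $S\setminus R$ and the sets $L_j$ that were not absorbed. The removed sets and the (possibly enlarged) sets $R_j$ partition $V(G)\setminus Z$ into at most $2\eta^{-3}m\le2\eta^{-4}$ sets that are $\vep$-restricted, and
\[\abs Z\le(1+2m)\eta^{-5}w(G)\le\eta^{-7}\bigl(1+\ind(G)^{1/h}\bigr)\le\eta^{-7}+d.\]
Delete $\min(\abs Z,\floor d)$ vertices of $Z$, and make each remaining vertex of $Z$ a part by itself. Singletons are $\vep$-restricted, and the total number of parts is at most $2\eta^{-4}+\eta^{-7}+1\le N$.
\end{proof}

Finally, $k\le18/\vep$ and
\[\ln(\eta^{-1})=\ln(8k)+4k\ln h+h^3k^{h-1}\ln(hk^{h-1}),\]
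which is at most $k^h$ times a constant depending on $h$. This gives the bound $\kappa^{-1},N\le2^{c\vep^{-h}}$ stated in the introduction.

\end{document}
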